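# Short proofs of the symmetric Hendrickson and body–bar theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruickshank, Király, Schulze and Tanigawa proved that a generic globally rigid framework in $\mathbb R^d$ with forced point-group symmetry and at least $d+2$ vertex orbits is redundantly rigid. They also characterised the globally rigid symmetric body–bar frameworks. We give short, self-contained proofs of both theorems. The first comes from replacing a bar by a cable, and the second from the equilibrium of forces at the two ends of a bar. The first proof also shows that $d+1$ orbits suffice for every non-trivial point group, as those authors conjectured.

## 1. Introduction

### Setting

Let $d\ge1$, let $\Gamma$ be a finite group, and let $\tau:\Gamma\to O(d)$ be a homomorphism. We write $\gamma y$ for $\tau(\gamma)y$. As in [4], coordinates are chosen so that the matrices $\tau(\gamma)$ have entries in the field $k$ of real algebraic numbers.

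Let $V$ be a set of size $n\geq 1$ and put $K=V\times V\times\Gamma$. A *$\Gamma$-labelled graph* is a pair $G=(V,E)$ with $E\subseteq K$. The edge $(i,j,\gamma)$ has *gain* $\gamma$. For a *configuration* $x\in(\mathbb R^d)^V$ define
$$
f_{(i,j,\gamma)}(x)=\|x_i-\gamma x_j\|^2,\qquad f_E=(f_e)_{e\in E}.
$$
The *covering graph* has vertex set $\Gamma\times V$. It joins $(\delta,i)$ to $(\delta\gamma,j)$ whenever $(i,j,\gamma)\in E$ and $\delta\in\Gamma$. Placing $(\delta,i)$ at $\delta x_i$ gives a symmetric framework with $n$ free vertex orbits. The map $f_E$ lists its squared edge lengths, and $f_K$ lists all its squared distances.

Configurations $p,q$ are *equivalent* if $f_E(p)=f_E(q)$, and *congruent* if $f_K(p)=f_K(q)$. The framework $(G,p)$ is

- *globally rigid* if every configuration equivalent to $p$ is congruent to $p$;
- *rigid* if this holds for the configurations in some neighbourhood of $p$;
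- *redundantly rigid* if it is rigid and remains so after deleting any one edge.

We call $p$ *generic* if its $dn$ coordinates are algebraically independent over $\mathbb Q$, or equivalently over $k$. Rigidity is the same for all generic $p$ (Section 2), so we may speak of rigid and redundantly rigid graphs.

For a subgroup $\Lambda\le\Gamma$, let $Z(\Lambda)$ be the group of Euclidean isometries commuting with $\tau(\Lambda)$. Put $F=Z(\Gamma)$.

Let $H$ be a non-empty directed multigraph with gains in $\Gamma$, with loops and parallel edges allowed. Its *body–bar graph* $G_H$ has one *body* for each vertex of $H$. The bodies are disjoint complete graphs with identity gains. Each has $d+2$ *core* vertices and one further vertex for each incident edge-end of $H$. An edge of $H$ with gain $\gamma$ becomes a *bar* $(a,b,\gamma)$ between the vertices assigned to its two ends. Thus $a\ne b$, and no two bars share a vertex.

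### Results

The two main theorems of [4] are the following.

**Theorem A** ([4, Theorem 4.1]). *If $n\ge d+2$, $p$ is generic and $(G,p)$ is globally rigid, then $(G,p)$ is redundantly rigid.*

**Theorem B** ([4, Theorem 5.2]). *Let $C$ be a component of the covering graph of $G_H$, with stabiliser $\Gamma_C\le\Gamma$. The following are equivalent.*

1. *Every generic $(G_H,p)$ is globally rigid.*
2. *Some generic $(G_H,p)$ is globally rigid.*
3. *$H$ is connected, $G_H$ is redundantly rigid, and $Z(\Gamma_C)=Z(\Gamma)$.*

We prove both in full. Our argument also gives the following new result. Its first case is conjectured in [4, Section 4.3], and its second is suggested there for rotations of order three.

**Theorem C.** *In Theorem A, the hypothesis $n\ge d+2$ can be replaced by any one of the following.*

1. *$\tau(\Gamma)\ne\{I\}$ and $n\ge d+1$.*
2. *$d=2$, $\tau(\Gamma)$ is a rotation group of order at least three, and $n\ge2$.*
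3. *$d\ge2$ and only scalar matrices commute with $\tau(\Gamma)$, with no condition on $n$.*

### Previous work and what is new

Without symmetry, Theorem A is due to Hendrickson [6] and Theorem B to Connelly, Jordán and Whiteley [3]. Tanigawa [12] gave a shorter proof of the latter. Periodic analogues appear in [7, 8]. For point groups, the only earlier proofs we know are those of [4], which extend the arguments of Hendrickson and Tanigawa.

We keep Hendrickson's idea of studying the one-dimensional motion that appears when a non-redundant edge is deleted. We also keep from [4] the easy deduction of Theorem B from a relation between the isometries of adjacent bodies. We remove the three technical steps of [4].

- **Compactness.** In [4, Lemma 4.7], the whole configuration space of $G-e$ is shown to be bounded modulo $F$. This takes a case analysis of covering components and their stabilisers, with an equivalent framework constructed in each case. We only let $e$ get shorter, as if it were a cable. Compactness is then nearly immediate.
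- **Flat configurations.** In [4, Lemma 4.4, Claim 4.6 and the appendix], these are excluded by transcendence degree estimates, using rational slices of determinantal varieties. We count their infinitesimal motions by linear algebra. This count also gives Theorem C.
- **Adjacent bodies.** In [4, Proposition 5.1 and Theorem 5.2], these are compared using finitely many algebraic representatives of the realisations of a smaller graph, obtained from generic finiteness and the Tarski–Seidenberg principle. We read the comparison off two equilibrium equations.

No result from rigidity theory is assumed. Beyond linear algebra and calculus, we use these textbook facts.

- **(T1)** In characteristic zero, a derivation of a field extends to every finitely generated extension field [9, Chapter VIII, §5].
- **(T2)** If a smooth map $g$ has constant rank near a fibre, that fibre is a submanifold with tangent spaces $\ker dg$ [10, Chapter 5].
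- **(T3)** If a Lie group $F$ acts smoothly, freely and properly on a manifold $M$, its orbits are submanifolds of dimension $\dim F$. Moreover, $M\to M/F$ is a submersion onto a manifold of dimension $\dim M-\dim F$ [10, Chapter 21].
- **(T4)** A compact one-dimensional manifold has an even number of boundary points [11, §2 and Appendix].

## 2. Two standard lemmas

The first lemma is essentially Connelly's observation [2] that a generic framework shares its stresses with every equivalent framework. We prove it by the classical method of derivations.

**Lemma 1.** *Let $g:\mathbb R^m\to\mathbb R^l$ be a polynomial map over $k$. Suppose that the coordinates of $p$ are algebraically independent over $k$ and that $g(q)=g(p)$. Then $dg(p)$ and $dg(q)$ have the same column space, and their rank is the maximum rank of $dg$. In particular, their rows satisfy the same linear relations.*

*Proof.* By (T1), the derivation $\partial/\partial p_i$ of $k(p)$ extends to a derivation $D$ of $k(p,q)\subseteq\mathbb R$. Applying $D$ to $g(p)=g(q)$ shows that the $i$th column of $dg(p)$ equals $dg(q)\,Dq$. So the column space of $dg(q)$ contains that of $dg(p)$. The rank at $p$ is maximal, because a minor vanishing at $p$ vanishes identically. Hence the two spaces are equal. ∎

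Write $r(E)$ for the maximum rank of $df_E$, and let $p$ be generic. Maximum rank is an open condition, so by Lemma 1 and (T2) the fibre of $f_E$ through $p$ is a manifold of dimension $dn-r(E)$. It contains the fibre of $f_K$ through $p$. Two nested submanifolds agree near a common point exactly when they have the same dimension. This gives the Asimow–Roth criterion [1]:
$$
(G,p)\text{ is rigid}\iff r(E)=r(K). \tag{1}
$$

A map $h:\mathbb R^d\to\mathbb R^d$ acts on configurations by $hq=(h(q_i))_{i\in V}$. Let $W(q)$ be the affine span of all the points $\gamma q_i$. Call $q$ *full* if $W(q)=\mathbb R^d$, and *flat* otherwise.

**Lemma 2.** *If $q$ is full, its congruence class is the orbit $Fq$, and its stabiliser in $F$ is trivial.*

*Proof.* Elements of $F$ preserve $f_K$. Conversely, if $f_K(x)=f_K(q)$, the families $(\gamma q_i)$ and $(\gamma x_i)$ have the same pairwise distances. So some isometry $h$ satisfies $h(\gamma q_i)=\gamma x_i$ for all $\gamma$ and $i$. For $\delta\in\Gamma$, the maps $h\delta$ and $\delta h$ agree on all the points $\gamma q_i$, hence everywhere. Thus $h\in F$. Finally, an element of $F$ fixing $q$ fixes every $\gamma q_i$, so it is the identity. ∎

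The group $F$ is closed in the Euclidean group, so it is a Lie group. It acts properly on configurations, because $O(d)$ is compact and bounds on $x$ and $hx$ bound the translation part of $h$. If $p$ is generic and full, computing the dimension of its congruence class in two ways gives
$$
dn-r(K)=\dim F. \tag{2}
$$

## 3. Proof of Theorem A

It is well known that a flat framework flexes infinitesimally in the directions normal to its span. We count these motions.

For a $\Gamma$-invariant linear subspace $U\subseteq\mathbb R^d$, let $A(U)$ be the vector space of affine maps $\mathbb R^d\to U$ that commute with $\Gamma$. Clearly $\dim A(U)\le(d+1)\dim U$. So $n\ge d+2$ implies
$$
\dim A(U)<n\dim U\quad\text{for every invariant subspace }U\neq0. \tag{$*$}
$$

**Lemma 3.** *Assume $(*)$. If $q$ is flat, then $\dim\ker df_K(q)\ge\dim F+2$.*

*Proof.* Let $U\ne0$ be the space of vectors normal to $W(q)$, and let $\pi$ be the orthogonal projection onto $U$. Since $W(q)$ is $\Gamma$-invariant, so is $U$, and $\pi\in A(U)$. The formula
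$$
df_{(i,j,\gamma)}(q)\,z=2\langle q_i-\gamma q_j,\;z_i-\gamma z_j\rangle
$$
shows that $U^V\subseteq\ker df_K(q)$.

The Lie algebra $\mathfrak f$ of $F$ consists of the maps $\xi(y)=Sy+t$ that commute with $\Gamma$ and have $S$ skew-symmetric. Consider the linear map
$$
\mathfrak f\to A(U),\qquad \xi\mapsto\pi\xi .
$$
Its image does not contain $\pi$, because $\langle Su,u\rangle=0$ for $u\in U$. So its kernel $\mathfrak f_0$ has dimension at least $\dim F-\dim A(U)+1$.

For $\xi\in\mathfrak f_0$, the motion $\xi q$ lies in $(U^\perp)^V$. It also lies in $\ker df_K(q)$, since $F$ preserves $f_K$. Moreover, $\xi\mapsto\xi q$ is injective on $\mathfrak f_0$. Indeed, if $\xi q=0$, then $\xi$ vanishes on $W(q)$, so $S$ vanishes on $U^\perp$. Also $S\pi=-(\pi S)^{\mathsf T}=0$. Hence $S=0$, and then $t=0$.

Thus $\ker df_K(q)$ contains the direct sum $U^V\oplus\mathfrak f_0q$, whose dimension is at least
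$$
n\dim U+\dim F-\dim A(U)+1\ \ge\ \dim F+2. \qquad ∎
$$

*Proof of Theorem A.* We use $n\ge d+2$ only to know that $(*)$ holds and that $p$ is full.

Being globally rigid, $(G,p)$ is rigid. Suppose that $(G-e,p)$ is not rigid. By (1),
$$
r(E-e)=r(E)-1=r(K)-1 .
$$
By (2), the fibre $M$ of $f_{E-e}$ through $p$ is a manifold of dimension $\dim F+1$. For each $q\in M$, the tangent space $T_qM=\ker df_{E-e}(q)$ contains $\ker df_K(q)$, so $q$ is full by Lemma 3. Hence $F$ acts freely on $M$, and $M/F$ is a one-dimensional manifold without boundary by (T3).

The function $f_e$ induces a smooth function $\lambda$ on $M/F$. By global rigidity and Lemma 2, $\lambda$ takes the value $f_e(p)$ only at $[p]$. Its derivative there is non-zero, because $r(E)>r(E-e)$. Therefore
$$
X=\{\lambda\le f_e(p)\}
$$
is a one-dimensional manifold with exactly one boundary point. This contradicts (T4) once we show that $X$ is compact.

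Let $N$ be the null space of the positive semidefinite quadratic form $Q=\sum_{e'\in E}f_{e'}$. If $z\in N$, then for every real $s$ the configuration $p+sz$ is equivalent to $p$, hence congruent to $p$. The coefficient of $s^2$ in $f_K(p+sz)=f_K(p)$ gives $f_K(z)=0$. So all $z_i$ equal a single $\Gamma$-fixed vector, and translation by that vector belongs to $F$.

It follows that every $F$-orbit meets $N^\perp$. Thus $X$ is the image of the closed set
$$
\{q\in M\cap N^\perp: f_e(q)\le f_e(p)\}.
$$
This set is bounded, since $Q\le Q(p)$ on it and $Q$ is positive definite on $N^\perp$. So $X$ is compact. ∎

## 4. Proof of Theorem B

Let $G_H=(V,E)$, let $p$ be generic, and let $q$ be equivalent to $p$. Each body $u$ is complete and its points affinely span $\mathbb R^d$. So there is a unique isometry $h_u$ with $q_i=h_u(p_i)$ for all vertices $i$ of that body.

The next lemma is the relation on which the proof in [4] rests. We derive it from shared stresses, in the spirit of [2, 5].

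**Lemma 4.** *Let $e=(a,b,\gamma)$ be a bar from body $u$ to body $v$, where possibly $u=v$. If $G_H-e$ is rigid, then $h_u\gamma=\gamma h_v$.*

*Proof.* Let $w\in\{a,b\}$, and let $h$ be the isometry of the body containing $w$. We claim that for every vertex $j\ne w$ and every $\delta\in\Gamma$,
$$
\|q_w-\delta q_j\|=\|p_w-\delta p_j\|\quad\Longrightarrow\quad \delta q_j=h(\delta p_j). \tag{3}
$$

Assume the left side and put $c=(w,j,\delta)\in K$. Since $r(E-e)=r(K)$, there are real numbers $\omega_{e'}$ such that
$$
df_c(x)=\sum_{e'\in E-e}\omega_{e'}\,df_{e'}(x)
$$
at $x=p$. By Lemma 1 applied to $(f_{E-e},f_c)$, the same relation holds at $x=q$. The only edges of $E-e$ at $w$ are those of its body. Taking the gradient with respect to $x_w$ therefore gives
$$
\delta x_j=x_w+\sum_i\omega_{wi}(x_i-x_w)\qquad\text{for }x=p\text{ and }x=q,
$$
where $i$ runs over the other vertices of that body. The right side is an affine combination of points of the body, and $h$ preserves affine combinations. This proves (3).

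First apply (3) at $a$, to the bar itself. It gives $\gamma q_b=h_u(\gamma p_b)$. Hence, for every core vertex $i$ of $u$,
$$
\|q_b-\gamma^{-1}q_i\|=\|h_u(\gamma p_b)-h_u(p_i)\|=\|p_b-\gamma^{-1}p_i\|.
$$
Now apply (3) at $b$. It gives $\gamma^{-1}h_u(p_i)=h_v(\gamma^{-1}p_i)$ for all these $i$. The core points affinely span $\mathbb R^d$, so $\gamma^{-1}h_u=h_v\gamma^{-1}$, as required. ∎

*Proof of Theorem B.* Suppose some generic $(G_H,p)$ is globally rigid. Then $G_H$ is redundantly rigid by Theorem A. Also $H$ is connected. Otherwise, negating the points of one component of $G_H$ would preserve $f_E$. It would also change $\|p_i-p_j\|^2$ by $4\langle p_i,p_j\rangle\ne0$, for $i$ inside and $j$ outside that component.

So each of the three conditions implies that $H$ is connected and $G_H$ is redundantly rigid. Assume these two properties, and let $p$ be any generic configuration. It remains to show that $(G_H,p)$ is globally rigid if and only if $Z(\Gamma_C)=Z(\Gamma)$.

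Lift a spanning tree of $H$ into $C$, and use the lifted bodies as orbit representatives. This leaves the covering framework unchanged. It preserves genericity, being an invertible linear change of coordinates over $k$. The tree edges now have identity gain, so each sheet $\{\delta\}\times V$ of the covering graph is connected, and $C$ contains the identity sheet. A bar of gain $\gamma$ joins sheet $\delta$ to sheet $\delta\gamma$. Hence $\Gamma_C$ is the subgroup generated by the gains.

Let $q$ be equivalent to $p$. Lemma 4 for the tree edges shows that all the $h_u$ equal one isometry $h$. Lemma 4 for the other edges shows that $h\in Z(\Gamma_C)$. Conversely, every element of $Z(\Gamma_C)$ preserves $f_E$. So the configurations equivalent to $p$ form the orbit $Z(\Gamma_C)\,p$.

By Lemma 2, the configurations congruent to $p$ form the orbit $Z(\Gamma)\,p$. The points $p_i$ affinely span $\mathbb R^d$, so an isometry $h$ is determined by $hp$. The two orbits are therefore equal exactly when $Z(\Gamma_C)=Z(\Gamma)$. ∎

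## 5. Fewer vertex orbits

This section is not needed for Theorems A and B.

**Proposition 5.** *Theorem A holds with $(*)$ in place of $n\ge d+2$.*

*Proof.* By Section 3, we need only show that $(*)$ forces a generic $p$ to be full. This is clear if $n\ge d+1$. In general, flatness is given by the vanishing of minors with coefficients in $k$, so it suffices to find one full configuration.

Choose $q$ with $\dim W(q)$ maximal, and suppose that the normal space $U$ of $W(q)$ is non-zero. By $(*)$, some $z\in U^V$ is not of the form $\alpha q$ with $\alpha\in A(U)$. The orthogonal projection $\rho$ onto $W(q)$ commutes with $\Gamma$ and sends $q_i+z_i$ to $q_i$. So it maps $W(q+z)$ onto $W(q)$, and it does so bijectively by maximality. Let $\sigma:W(q)\to W(q+z)$ be the inverse. Then $\alpha=\sigma\rho-\rho$ belongs to $A(U)$ and $\alpha q=z$, a contradiction. ∎

*Proof of Theorem C.* We check $(*)$ in each case.

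1. Let $U\ne0$ be invariant, and suppose every affine map $\mathbb R^d\to U$ commutes with $\Gamma$. The constant maps show that $\Gamma$ fixes $U$ pointwise. Then $\alpha(\gamma y)=\alpha(y)$ for every affine $\alpha:\mathbb R^d\to U$. These maps separate points, so $\tau(\Gamma)=\{I\}$, contrary to hypothesis. Hence $\dim A(U)<(d+1)\dim U\le n\dim U$.

2. The only non-zero invariant subspace is $U=\mathbb R^2=\mathbb C$. The space $A(U)$ consists of the multiplications by complex numbers, so $\dim A(U)=2<2n$.

3. The orthogonal projection onto an invariant subspace commutes with $\Gamma$, so the only non-zero invariant subspace is $U=\mathbb R^d$. As $d\ge2$, there is no non-zero fixed vector. Thus $A(U)$ consists of the scalar maps, and $\dim A(U)=1<dn$. ∎

The bound $d+1$ in the first case cannot be lowered in any dimension. Take $\Gamma=\{\pm I\}$ and $V=\{1,\dots,d\}$, with the edges $(i,j,I)$ for $i<j$ and the loops $(i,i,-I)$. The squared edge lengths are related to the entries $\langle p_i,p_j\rangle$, $i\le j$, of the Gram matrix by an invertible linear map. The Gram matrix determines $f_K$, so the framework is globally rigid. For generic $p$ the Gram matrix is positive definite, so each edge length can be varied slightly while the others stay fixed. Deleting any edge therefore destroys rigidity.
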